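\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\HH{{\mathbf H}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\A{{\mathbf A}}
\def\G{{\Gamma}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Euler products, iterated integrals and modular forms\\ with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Manin asked whether the theory of Hecke eigenforms and Euler products extends to iterated integrals of modular forms. We answer this question for the classical Hecke operators, and we do so for every component of every vector-valued modular form of integral weight, with no condition on the representation. If such a component has multiplicative Fourier coefficients then, apart from finitely many Euler factors, it is a derivative of a classical eigenform or of its Eichler integral. For iterated integrals, an Euler factor at one odd prime not dividing the level already forces the series to be built from classical forms in this way. The condition on the level cannot be removed: we construct second-order forms, invariant under no subgroup of finite index, which have Euler factors at all primes of a prescribed finite set.
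\end{abstract}

\section{Introduction}

Let $\G=\SL_2(\Z)$, with principal congruence subgroups $\G(N)$, and let $G=\GL_2^+(\Q)$. For $k\in\Z$, real matrices of positive determinant act on functions on the upper half-plane $\HH$ by
$$
(f|_k g)(z)=(\det g)^{k/2}(cz+d)^{-k}f(gz),\qquad g=\sm abcd .
$$
We say that $f$ has {\it finite rank} in weight $k$ if the space
\begin{equation}\label{V}
V(f)=\operatorname{span}\{f|_k\gamma:\gamma\in\G\}
\end{equation}
has finite dimension. It is enough to check this on a subgroup of finite index, so the property is preserved by $G$. The functions of finite rank are the components of vector-valued modular forms for arbitrary finite-dimensional representations, as studied by Knopp and Mason \cite{KM}. They include modular forms on noncongruence subgroups, quasimodular forms and solutions of modular linear differential equations. They also include the higher-order forms of \cite{CDO}, \cite{KZ}, which belong to unipotent representations (see \cite{JO}), and the iterated integrals
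\begin{equation}\label{it}
\int_{z_0}^{z}g_1(z_1)z_1^{m_1}\int_{z_0}^{z_1}g_2(z_2)z_2^{m_2}\cdots\int_{z_0}^{z_{r-1}}g_r(z_r)z_r^{m_r}\,dz_r\cdots dz_1 ,
\end{equation}
where $g_i$ is a modular form of weight $w_i$ and $0\leqslant m_i\leqslant w_i-2$.

Much of Hecke's theory, including the continuation and functional equation of the Mellin transform, carries over to these functions. Manin \cite{Ma} raised the problem of extending the remaining part, namely eigenfunctions of the Hecke operators and their Euler products, to the iterated case. The obstacle is that correspondences act on cohomology but not on the fundamental group. Hecke operators on second-order and higher-order forms have been examined in \cite{DO} and \cite{De}. When $\G$ acts on $V(f)$ through a finite group the situation is understood: Atkin conjectured that Hecke operators at good primes detect only congruence forms, and this was proved by Serre, Thompson and Berger \cite{Th}, \cite{Be}. We know of no classification when the image of $\G$ is infinite.

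In this article we determine which series of finite rank have an Euler product. Our answer concerns the classical operators, built from the substitutions $z\mapsto p^jz+b$, and Dirichlet series in one variable. It does not address other kinds of Hecke action that one might define on iterated integrals.

The proof has two parts. We first control the composition factors of $V(f)$ by extending them to $\SL_2(\Z[1/p])$. For finite monodromy this idea is due to Serre \cite{Th}, and it was developed further in \cite{Be} and \cite{CDT}. We then treat the extensions between composition factors, which is where the iterated integrals lie. A nontrivial extension gives a vector in a tensor product of at least two representations of $\SL_2(\Q_p)$, and we show that such a vector satisfies no relation of Hecke type.

\section{Statement of results}

Put $q=e^{2\pi iz}$ and $D=q\,d/dq$. By a {\it classical form} we mean a holomorphic modular form of weight $w\geqslant1$ on some group $\G_1(M)$, or the Eisenstein series $E_2$, to which we give weight $w=2$. A series $\sum a(n)q^n$ has an {\it Euler factor at $p$} if there are constants $\alpha_j$ such that $a(p^jm)=\alpha_ja(m)$ for all $j\geqslant0$ and all $m$ prime to $p$. Nothing is assumed about the shape of this factor. Our first main result is the following.

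\begin{theorem}\label{thm1}
Let $f=\sum_{n\geqslant0}a(n)q^n$ have coefficients of polynomial growth and finite rank in some weight $k\in\Z$.
\begin{enumerate}
\item If $f$ has an Euler factor at infinitely many primes, then $f-a(0)$ is a finite linear combination of series
\begin{equation}\label{std}
\sum_{n\geqslant1}n^jb(n)q^n ,
\end{equation}
where $\sum b(n)q^n$ is a classical form, of weight $w$ say, and $j\geqslant1-w$ is an integer.
\item If $a(n)$ is multiplicative, with $a(1)=1$, then there are a normalized classical Hecke eigenform $\sum b(n)q^n$ of weight $w$, an integer $j\geqslant1-w$ and an integer $M\geqslant 1$ such that
$$
a(n)=n^jb(n)\qquad\text{for all $n$ prime to $M$.}
$$
\end{enumerate}
\end{theorem}

For a cusp form and $j=1-w$, the series (\ref{std}) is the Eichler integral, which has finite rank in weight $2-w$. The identity
$$
f'|_{k+1}\gamma=(cz+d)(f|_k\gamma)'+kc\,f|_k\gamma
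$$
shows that differentiation preserves finite rank. Hence every exponent $j\geqslant1-w$ occurs.

Theorem \ref{thm1} rests on a statement about a single prime. Let $f$ have period $1$. We say that $f$ {\it satisfies a relation at $p$} if the functions
\begin{equation}\label{tr}
f(p^jz+b),\qquad j\in\Z,\quad b\in\Z[1/p]/\Z,
\end{equation}
are linearly dependent. An Euler factor gives such a relation, because in
$$
\sum_{p\|n}a(n)q^n=\alpha_1\sum_{p\nmid m}a(m)q^{pm}
$$
the left side is a nontrivial combination of the $f(z+b/p^2)$ and the right side is a combination of the $f(pz+b/p)$. Next let
$$
U_pf(z)=\frac1p\sum_{b=0}^{p-1}f\Bigl(\frac{z+b}p\Bigr),\qquad V_pf(z)=f(pz),\qquad T_p=U_p+cV_p ,
$$
where $c$ is any constant. If a polynomial in $T_p$ of degree $n$ annihilates $f$, we again have a relation, since the terms with $j=-n$ come from $U_p^n$ alone. The proof of Theorem \ref{thm1}(i) uses only that $f$ satisfies a relation at infinitely many primes, so it applies equally to Hecke eigenfunctions.

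Let $P_m$ be the space of polynomials of degree at most $m$, with the action $|_{-m}$. We call $f$ an {\it iterated form of level $N$} if it has finite rank and every composition factor of the $\G(N)$-module $V(f)$ is one of the $P_m$. Representations of this kind are studied in \cite{MR}. The integrals (\ref{it}) of forms on $\G(N)$ are iterated forms of level $N$. So are higher-order forms on $\G(N)$, and so are products of these with one another and with polynomials. Finally, let $h(f)$ be the number of connected components of the Zariski closure of the image of $\G$ in $\GL(V(f))$.

In the next theorem $\mathcal C$ is one of the following spaces:
\begin{itemize}
\item the holomorphic functions on $\HH$, with weight $k\geqslant1$;
\item the eigenfunctions of the hyperbolic Laplacian with a fixed eigenvalue $s(1-s)$, $s\notin\Z$, with weight $k=0$.
\end{itemize}

\begin{theorem}\label{thm2}
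Let $f\in\mathcal C$ have period $1$ and finite rank, and suppose that $f$ satisfies a relation at $p$.
\begin{enumerate}
\item If $p\nmid6h(f)$, then $f$ is an iterated form of some level.
\item If $f$ is an iterated form of level $N$ and $p\nmid2N$, then the $\G(N)$-module $V(f)$ is a direct sum of modules $P_m$.
\end{enumerate}
\end{theorem}

Recall that $f$ is a {\it higher-order form} on a subgroup $\G'$ of finite index if, for some $n$, we have $f|_k(\gamma_1-1)\cdots(\gamma_n-1)=0$ for all $\gamma_i\in\G'$. For $\G'=\G_0(N)$ the composition factors of $V(f)$ under $\G(N)$ are trivial, and part (ii) says that $\G(N)$ fixes $f$. Since a finite unipotent group of complex matrices is trivial, we obtain the following.

\begin{cor}\label{cor}
Let $f\in\mathcal C$ be a higher-order form on $\G_0(N)$ with period $1$. If $f$ satisfies a relation at one prime $p\nmid2N$, then $f$ is invariant under $\G_0(N)$.
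\end{cor}

For instance, the Eisenstein series on $\G_0(N)$ twisted by positive powers of modular symbols \cite{JO} are not eigenfunctions of any such $T_p$ when $\operatorname{Re}s>1$ and $s\notin\Z$. At primes dividing the level the outcome is different.

\begin{theorem}\label{thm3}
Let $g=\sum b(n)q^n$ be a newform of weight $2$ on $\G_0(N)$, let $\tilde g=\sum n^{-1}b(n)q^n$, and let $L>1$ be squarefree and prime to $N$. Then
\begin{equation}\label{F}
F(z)=\sum_{d\mid L}\mu(d)\,d\,g(dz)\,\tilde g(Lz/d)
\end{equation}
is a second-order form of weight $2$ on $\G_0(NL)$ which is invariant under no subgroup of finite index, and
$$
U_pF=F\qquad\text{for every prime $p\mid L$.}
$$
\end{theorem}

Thus a form of order greater than one may have Euler factors at any given finite set of primes, but by Corollary \ref{cor} it cannot have them at infinitely many.

\section{Some preliminary results}

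\subsection{The group $\SL_2(\Z[1/p])$}

We use the notation
$$
u(b)=\sm1b01,\qquad \beta_{j,b}=\sm{p^j}b01,\qquad \Lambda=\SL_2(\Z[1/p]),\qquad K=\SL_2(\Z_p),\qquad K'=\beta_{1,0}^{-1}K\beta_{1,0}.
$$
The function $f|_k\beta_{j,b}$ is a nonzero multiple of (\ref{tr}). For $M$ prime to $p$, let $\Lambda(M)$ be the kernel of reduction modulo $M$ on $\Lambda$. It is dense in $\SL_2(\R)$ and in $\SL_2(\Q_p)$.

The group $K$ is a maximal subgroup of $\SL_2(\Q_p)$. Indeed, by the Cartan decomposition a larger subgroup contains a diagonal matrix outside $K$, and conjugation by its powers produces all upper and lower unipotent matrices.

We shall need the following known facts. Here $\A_f$ is the ring of finite adeles of $\Q$.
\begin{itemize}
\item[(A)] (Ihara; see \cite[Chapter II, \S1.4]{Se2}.) The group $\Lambda(M)$ is the free product of $\Lambda(M)\cap K$ and $\Lambda(M)\cap K'$, amalgamated over their intersection.
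\item[(B)] (Mennicke \cite{Me}, Serre \cite{Se1}.) Every subgroup of finite index in $\Lambda$ contains some $\Lambda(M)$.
\item[(C)] (Serre \cite{Se1}.) Every finite-dimensional complex representation of $\Lambda$ agrees, on a subgroup of finite index, with an algebraic representation of $\SL_2$.
\item[(D)] (Moore \cite{Mo}.) A topological central extension of $\SL_2(\A_f)$ by a finite group splits if it splits over $\SL_2(\Q)$.
\item[(E)] (See \cite{By}.) For $p\geqslant5$ the group $\SL_2(\Z/p^n\Z)$ is perfect and has trivial Schur multiplier.
\item[(F)] (Eichler--Shimura.) For $M\geqslant3$, the period map identifies $H^1(\G(M),P_m)$ with
$$
M_{m+2}(\G(M))\oplus\overline{S_{m+2}(\G(M))},
$$
compatibly with restriction and with conjugation by $G$.
\end{itemize}

\subsection{Smooth modules}

A module for $G$, or for $\SL_2(\Q)$, is {\it smooth} if each of its elements is fixed by a congruence subgroup. By strong approximation the action of $\SL_2(\Q)$ then extends uniquely to an action of $\SL_2(\A_f)$ with open stabilizers. In particular $\SL_2(\Q_p)$ acts. An element fixed by $\SL_2(\Q_p)$ is fixed by some $\Lambda(M)$.

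Suppose that $p\nmid2N$ and $e\geqslant1$. The cyclic group
$$
A=Np^{-e}\Z/N\Z\cong p^{-e}\Z_p/\Z_p
$$
acts, through the matrices $u(b)$, on the vectors of a module that are fixed by $u(N)$. For a character $\chi$ of $A$, write $E_\chi$ for the projection onto the $\chi$-eigenspace.

\begin{lemma}\label{inj}
Let $W$ be a smooth complex $G$-module with no nonzero vector fixed by $\SL_2(\Q_p)$. If $\chi$ is a faithful character of $A$, then $E_\chi$ is injective on $W^{\G(N)}$.
\end{lemma}

\begin{proof}
Let $w\in W^{\G(N)}$ satisfy $E_\chi w=0$. The vector $w$ is fixed by $K$. For $b\in N\Z[1/p]$ the matrix $u(b)$ acts on $w$ as its image in $\SL_2(\Q_p)$ does, since its components at the other primes fix $w$.

Applying the diagonal matrices of $K$, we find that $E_{\chi^a}w=0$ for every square $a\in\Z_p^\times$. As $p$ is odd, this includes all $a\equiv1\bmod p$. The corresponding $\chi^a$ are precisely the characters having the same restriction $\chi'$ as $\chi$ to the subgroup of order $p$. Summing over them gives $E_{\chi'}w=0$, where now the projection is taken for that subgroup. Note that $\chi'\neq1$.

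The coset space $(K\cap K')\backslash K'$ is the projective line over $\Z/p\Z$, on which $K'$ is doubly transitive. Its permutation module is therefore the sum of the constants and an irreducible module $\mathrm{St}$. There is a $K'$-map from this permutation module to $W$ which sends the base point $\delta$ to $w$. The matrices $u(t/p)$, $0\leqslant t<p$, move $\delta$ to $p$ distinct points, so $E_{\chi'}\delta$ is a nonzero element of $\mathrm{St}$. It lies in the kernel, so the map vanishes on $\mathrm{St}$ and $K'$ fixes $w$. Since $K$ is maximal, $\SL_2(\Q_p)$ fixes $w$, and $w=0$.
\end{proof}

\begin{lemma}\label{tensor}
Let $W_1,\dots,W_n$, with $n\geqslant2$, be modules as in Lemma \ref{inj}, and let
$$
0\neq y\in W_1^{\G(N)}\otimes\cdots\otimes W_n^{\G(N)} .
$$
Then, for the diagonal action of $G$, the vectors $y|\beta_{j,b}$ with $j\in\Z$ and $b\in N\Z[1/p]/N\Z$ are linearly independent.
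\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{rel}
\sum_{j,b}c_{j,b}\,y|\beta_{j,b}=0
\end{equation}
is a nontrivial relation. Since $\beta_{j,b}\beta_{i,0}=\beta_{j+i,b}$, we may assume that the least $j$ occurring is $0$. Choose $e\geqslant1$ so that every $b$ occurring lies in $A$. There is a character $\chi$ of $A$ with
$$
c=\sum_bc_{0,b}\,\chi(b)\neq0 .
$$
Because $p$ is odd and $n\geqslant2$, every residue modulo $p^e$ is a sum of $n$ units. Hence $\chi=\chi_1\cdots\chi_n$ with each $\chi_i$ faithful.

For $w\in W_i^{\G(N)}$ and $j\geqslant0$, the vector $w|\beta_{j,b}$ is fixed by $u(Np^{-j})$. We may therefore apply $E=E_{\chi_1}\otimes\cdots\otimes E_{\chi_n}$ to (\ref{rel}), and it annihilates every term with $j\geqslant1$. What remains is $c\,Ey=0$. This contradicts Lemma \ref{inj}, since a tensor product of injective maps is injective.
\end{proof}

\section{The composition factors}

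In this section we prove Theorem \ref{thm2}(i). Write $V=V(f)$ and assume that $p\nmid6h(f)$.

\begin{lemma}\label{dense}
For every $n$, the images of $\G(p^n)$ and $\G$ in $\GL(V)$ have the same Zariski closure.
\end{lemma}

\begin{proof}
The first closure is a closed normal subgroup of finite index in the second, so the order of the quotient divides $h(f)$. This quotient is also an image of $\SL_2(\Z/p^n\Z)$, which is generated by elements of $p$-power order. It is therefore trivial.
\end{proof}

It follows that $f$ generates $V$ under $\G(p^n)$, and that each composition factor of the $\G$-module $V$ remains irreducible under $\G(p^n)$. Fix one such factor $\sigma$, and view it as a homomorphism $\G\to\GL_d(\C)$.

\begin{lemma}\label{proj}
There is a homomorphism $\rho:\Lambda\to\mathrm{PGL}_d(\C)$, extending the projectivization of $\sigma$, such that for each $g\in\Lambda$ and all sufficiently large $n$,
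\begin{equation}\label{conj}
\sigma(g\gamma g^{-1})=\rho(g)\sigma(\gamma)\rho(g)^{-1}\qquad\text{for all }\gamma\in\G(p^n).
\end{equation}
\end{lemma}

\begin{proof}
Solve the relation at $p$ for one of its terms and apply the inverse of the corresponding matrix. This gives
$$
f=\sum_\beta c_\beta\,f|_k\beta ,
$$
a finite sum over matrices $\beta=\beta_{j,b}$ with $j\neq0$ or $b\notin\Z$. Each such $\beta$ moves the unique vertex fixed by $K$ in the tree of $\SL_2(\Q_p)$. Hence $\beta^{-1}\G\beta$ is a subgroup of $\Lambda$ not contained in $\G$.

Take $n$ so large that $\G(p^n)\subset\beta^{-1}\G\beta$ for all these $\beta$. Then $\sum_\beta V|_k\beta$ is a $\G(p^n)$-module containing $f$, and so it contains $V$. Consequently $\sigma$ is a composition factor of some $\G(p^n)$-module $V|_k\beta$. The group $\beta\G(p^n)\beta^{-1}$ contains some $\G(p^{n'})$, so by Lemma \ref{dense} a composition series of $V|_k\beta$ under $\beta^{-1}\G\beta$ is also one under $\G(p^n)$. Thus the restriction of $\sigma$ to $\G(p^n)$ extends to $\beta^{-1}\G\beta$.

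Let $H$ be the set of $g\in\Lambda$ for which $\gamma\mapsto\sigma(g\gamma g^{-1})$ is isomorphic to $\sigma$ on $\G(p^n)$ for large $n$. It is a subgroup containing $\G$ and $\beta^{-1}\G\beta$. Its closure in $\SL_2(\Q_p)$ strictly contains $K$, so $H$ is dense. For $g\in\Lambda$ the open set $gK$ therefore meets $H$, and $\Lambda\cap K=\G\subset H$ gives $g\in H$. So $H=\Lambda$. By Schur's lemma, (\ref{conj}) determines $\rho(g)$ up to a scalar, and this uniqueness makes $\rho$ a homomorphism with the stated restriction to $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Embed $\mathrm{PGL}_d$ as a closed subgroup of $\GL_{d^2}$. By (B), (C) and Zariski density, $\rho$ agrees on some $\Lambda(M)$ with an algebraic homomorphism $\SL_2\to\mathrm{PGL}_d$. As $\SL_2$ is simply connected, this lifts to an algebraic representation $R:\SL_2\to\SL_d$. Therefore
\begin{equation}\label{chiR}
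\sigma(\gamma)=\chi(\gamma)R(\gamma),\qquad\gamma\in\G(M),
\end{equation}
for a character $\chi$ of $\G(M)$. We have $\chi^d=\det\sigma$, and $\G$ has finite abelianization, so $\chi$ has finite order.

Let $g\in\Lambda$ and let $n$ be large. Taking traces in (\ref{conj}) gives
$$
\chi(g\gamma g^{-1})\tr R(\gamma)=\chi(\gamma)\tr R(\gamma),\qquad\gamma\in\G(Mp^n).
$$
Here $\tr R(\gamma)$ is a polynomial in $\tr\gamma$ with integer coefficients, and it is congruent to $d$ modulo $p^n$. It is thus nonzero, and $\chi(g\gamma g^{-1})=\chi(\gamma)$. By Lemma \ref{char} of the appendix, $\chi$ is trivial on a congruence subgroup. On that subgroup $\sigma=R$ is a direct sum of modules $P_m$. Since $V$ has only finitely many composition factors, $f$ is an iterated form.
\end{proof}

\section{Unipotent monodromy}

\subsection{A filtration}

Let $X$ be the $G$-module of all functions of finite rank in $\mathcal C$. We construct a filtration of $X$ whose graded pieces embed in tensor products. It is the counterpart of the length filtration on iterated integrals; compare \cite{Ha}.

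For a $G$-module $W$ put
$$
H^i(W)=\varinjlim_M H^i(\G(M),W).
$$
This is a smooth $G$-module, since $\G(M)$ acts trivially on its own cohomology. Short exact sequences of $G$-modules give long exact sequences of $G$-modules. The $P_m$ are irreducible and pairwise non-isomorphic under every $\G(M)$, so the evaluation map
$$
\bigoplus_mP_m\otimes H^0(\Hom(P_m,W))\longrightarrow W
$$
is injective. Put $X_{-1}=0$. For $r\geqslant0$ define $Y_{r,m}$ and the $G$-submodule $X_r$ of $X$ by
\begin{equation}\label{gr}
Y_{r,m}=H^0(\Hom(P_m,X/X_{r-1})),\qquad X_r/X_{r-1}=\bigoplus_mP_m\otimes Y_{r,m}.
\end{equation}
Also set
$$
Y_r=\bigoplus_mY_{r,m},\qquad\mathcal H=\bigoplus_{m,l}H^1(\Hom(P_m,P_l)).
$$

\begin{lemma}\label{embed}
For $r\geqslant1$, the connecting homomorphisms give an injective $G$-map $Y_r\to\mathcal H\otimes Y_{r-1}$. Hence $Y_r$ embeds in $\mathcal H^{\otimes r}\otimes Y_0$.
\end{lemma}

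\begin{proof}
Apply $\Hom(P_m,\cdot)$ to
$$
0\longrightarrow X_{r-1}/X_{r-2}\longrightarrow X/X_{r-2}\longrightarrow X/X_{r-1}\longrightarrow0 .
$$
By the definition of $X_{r-1}$, the first map induces an isomorphism on $H^0$. So $Y_{r,m}$ injects into
$$
H^1(\Hom(P_m,X_{r-1}/X_{r-2}))=\bigoplus_lH^1(\Hom(P_m,P_l))\otimes Y_{r-1,l}.
$$
The equality holds because each $\G(M)$ is finitely generated, and finitely many vectors of the $Y_{r-1,l}$ are fixed by a common congruence subgroup. Now sum over $m$.
\end{proof}

\begin{lemma}\label{noinv}
Neither $\mathcal H$ nor $Y_0$ has a nonzero vector fixed by $\SL_2(\Q_p)$.
\end{lemma}

\begin{proof}
Such a vector is fixed by some $\Lambda(M)$, which is dense in $\SL_2(\R)$. By the Clebsch--Gordan formula and (F), $\mathcal H$ is a direct sum of spaces of modular forms of weight at least $2$ and of conjugates of such spaces. A form of positive weight that is invariant under $\SL_2(\R)$ is zero. This deals with $\mathcal H$.

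A fixed vector in $Y_{0,m}$ is a map $P_m\to\mathcal C$ commuting with $\Lambda(M)$, and hence with $\SL_2(\R)$ by continuity. If it is nonzero then it is injective, and the image $\phi$ of the polynomial $1$ is a nonzero function invariant under real translations. In the holomorphic case $\phi$ is constant. This is impossible, since for $k\geqslant1$ the functions $(cz+d)^{-k}$ span a space of infinite dimension. In the other case $m$ is even, because $-I$ acts trivially, and the action of the diagonal matrices shows that $\phi$ is a multiple of $(\operatorname{Im}z)^{-m/2}$. This forces $s\in\Z$, which was excluded.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(ii)}

Put $V=V(f)$ and $V_r=V\cap X_r$. Induction along a composition series under $\G(N)$ shows that $V_r=V$ for large $r$. By (\ref{gr}), the module $V_r/V_{r-1}$ is semisimple under a congruence subgroup, and so also under $\G(N)$. It is therefore a direct sum of $\G(N)$-modules $P_m$. Thus it suffices to prove that $f\in X_0$, for then $V=V_0$.

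We first keep track of the level. Let
$$
Y_r(V)=\bigoplus_m\Hom_{\G(N)}(P_m,V_r/V_{r-1})\subset Y_r .
$$
On $Y_r(V)$, the connecting map of Lemma \ref{embed} may be computed in the cohomology of $\G(N)$ from the sequence
$$
0\longrightarrow V_{r-1}/V_{r-2}\longrightarrow V_r/V_{r-2}\longrightarrow V_r/V_{r-1}\longrightarrow0 .
$$
It therefore carries $Y_r(V)$ into $\mathcal H^{\G(N)}\otimes Y_{r-1}(V)$. By induction,
\begin{equation}\label{level}
Y_r(V)\subset\bigl(\mathcal H^{\G(N)}\bigr)^{\otimes r}\otimes Y_0^{\G(N)} .
\end{equation}

Suppose now that $f\in X_r$ and $f\notin X_{r-1}$, with $r\geqslant1$. For some $m$, the image of $f$ in $P_m\otimes Y_{r,m}$ is nonzero. With $t$ the variable of $P_m$, write this image as
$$
\sum_{i=0}^{l}t^i\otimes y_i,\qquad y_i\in Y_r(V),\quad y_l\neq0 .
$$
By hypothesis there is a nontrivial relation $\sum c_{j,b}\,f|_k\beta_{j,b}=0$. Since $f$ has period $1$ and $p\nmid N$, we may represent each class $b\in\Z[1/p]/\Z$ by an element of $N\Z[1/p]$. We have $t^i|_{-m}\beta_{j,b}=p^{-jm/2}(p^jt+b)^i$, so the coefficient of $t^l$ in the image of the relation is
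$$
\sum_{j,b}c_{j,b}\,p^{j(l-m/2)}\,y_l|\beta_{j,b}=0 .
$$
In view of (\ref{level}) and Lemma \ref{noinv}, this contradicts Lemma \ref{tensor} with $n=r+1$. Hence $f\in X_0$. \qed

\section{The Euler product}

We now prove Theorem \ref{thm1}. The next lemma is a form of the correspondence between quasimodular forms and forms with values in symmetric powers, which goes back to Kuga and Shimura \cite{KS}.

\begin{lemma}\label{quasi}
Let $f=\sum_{n\geqslant0}a(n)q^n$ have coefficients of polynomial growth and finite rank in weight $k\geqslant1$. Suppose that $V(f)$ is a direct sum of $\G(N)$-modules $P_m$. Then $f$ is a linear combination of functions $D^ig$, where $g$ is a classical form of weight $w$, $i\geqslant0$ and $w+i\geqslant k$.
\end{lemma}

\begin{proof}
The vectors of $P_m$ fixed by $u(N)$ are the constants. So $f$ is a sum of functions $\phi(1)$, where each $\phi:P_m\to V(f)$ is a $\G(N)$-map. For one such $\phi$ put $g_i(z)=\phi\bigl((t-z)^i\bigr)(z)$. These functions are holomorphic and of moderate growth. For $\gamma\in\G(N)$ we have $\phi(1)|_k\gamma=\phi\bigl((ct+d)^m\bigr)$. Writing $ct+d=c(t-z)+(cz+d)$, we obtain
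$$
\phi(1)|_{k+m}\gamma=\sum_{i=0}^m\binom mi\,g_i(z)\Bigl(\frac c{cz+d}\Bigr)^i .
$$
Thus $\phi(1)$ is a quasimodular form on $\G(N)$ of weight $k+m$ and depth at most $m$. By the structure theorem \cite[Proposition 20]{Za}, it is a linear combination of functions $D^ig$ with $i\leqslant m$, where $g$ is $E_2$ or a modular form on $\G(N)$, of weight $w=k+m-2i\geqslant 1$. Then $w+i\geqslant k$. Finally, averaging over the translations by $0,1,\dots,N-1$ leaves $f$ unchanged and replaces each $g$ by a classical form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Suppose first that $k\geqslant1$. Choose a prime $p\nmid6h(f)$ at which $f$ satisfies a relation. By Theorem \ref{thm2}(i), $f$ is an iterated form of some level $N$. Now choose such a prime not dividing $2N$. Theorem \ref{thm2}(ii) and Lemma \ref{quasi} give the result, with $j=i\geqslant0$.

If $k\leqslant0$, Bol's identity $D^{1-k}(f|_k\gamma)=(D^{1-k}f)|_{2-k}\gamma$ shows that $D^{1-k}f$ has finite rank in weight $2-k$. It satisfies a relation wherever $f$ does. By the first case it is a combination of functions $D^ig$ with $w+i\geqslant2-k$. Dividing the $n$th coefficient by $n^{1-k}$ gives series (\ref{std}) with $j=i+k-1\geqslant1-w$.

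(ii) Every classical form is a linear combination of functions $g(dz)$, with $g$ a normalized classical eigenform. By part (i) there is then an integer $M$ such that
\begin{equation}\label{comb}
a(n)=\sum_\nu c_\nu\,n^{j_\nu}b_\nu(n)\qquad\text{for $(n,M)=1$,}
\end{equation}
where the $b_\nu$ are the coefficients of normalized eigenforms of weights $w_\nu$, and $j_\nu\geqslant1-w_\nu$. Call two multiplicative functions equivalent if they agree on all integers prime to some fixed integer. After enlarging $M$, we may assume that equivalent functions appearing in (\ref{comb}) agree on the integers prime to $M$.

It remains to see that pairwise inequivalent multiplicative functions are linearly independent on the integers prime to any $M$; compare \cite{KMP}. If not, take a relation with the fewest terms, allowing $M$ to vary. Evaluation at $n=1$ shows that it has at least two terms. Two of its functions differ at a prime power $\ell^e$ with $\ell\nmid M$. Comparing the relation at $\ell^en$ and at $n$, for $n$ prime to $\ell M$, gives a shorter nontrivial relation, which is a contradiction. Hence $a(n)$ is equivalent to one of the functions $n^{j_\nu}b_\nu(n)$.
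\end{proof}

{\bf Remark:} If $f$ is an iterated form of level $N$, then so is $D^{1-k}f$ when $k\leqslant0$, and the first prime in the proof is not needed. The conclusion of Theorem \ref{thm1}(i) then follows from a relation at a single prime $p\nmid2N$.

\section{Eigenforms of the second order}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $d\mid L$ and $\gamma\in\G_0(NL)$, the difference $\pi_d(\gamma)=\tilde g(d\gamma z)-\tilde g(dz)$ is independent of $z$, and $\pi_d$ is a homomorphism to $\C$. It is nonzero, since a nonconstant holomorphic function cannot descend to the compact curve $X_0(NL)$. It is therefore nonzero on every subgroup of finite index. From (\ref{F}),
$$
F|_2\gamma-F=\sum_{d\mid L}\mu(d)\,d\,\pi_{L/d}(\gamma)\,g(dz).
$$
The right side is a cusp form on $\G_0(NL)$, and the $g(dz)$ are linearly independent. This proves the first assertion.

Fix $p\mid L$ and write $U=U_p$, $V=V_p$. For $d\mid L/p$, the terms of (\ref{F}) with indices $d$ and $pd$ add up to $\mu(d)W$, where
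$$
W=(DA)(VB)-(DVA)B,\qquad A(z)=\tilde g(dz),\quad B(z)=\tilde g\bigl(Lz/(pd)\bigr).
$$
The Hecke relation for $g$ at $p$ gives
$$
p\,UA=b(p)A-VA,\qquad p\,UB=b(p)B-VB .
$$
We also have $UD=pDU$ and $DV=pVD$, and $U(\phi\cdot V\psi)=(U\phi)\psi$ for any two $q$-series. Therefore
\begin{eqnarray*}
U\bigl((DA)(VB)\bigr)&=&p\,(DUA)B\ =\ b(p)(DA)B-(DVA)B,\\
U\bigl((DVA)B\bigr)&=&p\,(DA)(UB)\ =\ b(p)(DA)B-(DA)(VB).
\end{eqnarray*}
Subtracting gives $UW=W$, and so $UF=F$.
\end{proof}

For a numerical example, take $L=2$ and the newform $g=q-2q^2-q^3+2q^4+q^5+2q^6-2q^7-2q^9+\cdots$ of level $11$. Then
$$
F=g(z)\tilde g(2z)-2g(2z)\tilde g(z)=-q^3+\tfrac83q^5-q^6+\tfrac{29}{15}q^7-\tfrac{1147}{210}q^9+\tfrac83q^{10}+\cdots ,
$$
and the coefficients satisfy $a(2n)=a(n)$. The Dirichlet series of $F$ thus has the Euler factor $(1-2^{-s})^{-1}$. By Corollary \ref{cor} it has no Euler factor at any prime not dividing $22$.

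\appendix
\section{Invariant characters}

The following lemma was used in the proof of Theorem \ref{thm2}(i). It is close to the strengthening of Ihara's lemma in \cite[Section 4]{CDT}. We include a proof, which follows the method of \cite{Se1}.

\begin{lemma}\label{char}
Let $p\geqslant5$ and let $\chi$ be a character of finite order of a congruence subgroup of $\G$. Suppose that for each $g\in\Lambda$ the identity $\chi(g\gamma g^{-1})=\chi(\gamma)$ holds for all $\gamma$ in some congruence subgroup. Then $\chi$ is trivial on a congruence subgroup.
\end{lemma}

\begin{proof}
Let $\chi$ take its values in the group $\mu_r$ of $r$th roots of unity. Let $\mathcal X$ be the group of $\mu_r$-valued characters of congruence subgroups, two being identified when they agree on a smaller congruence subgroup. Conjugation makes $\mathcal X$ a smooth module for $\SL_2(\Q)$. Let $\mathcal X_p$ be the subgroup fixed by $\SL_2(\Q_p)$. The closure of $\Lambda$ in $\SL_2(\A_f)$ contains $\SL_2(\Q_p)$, so $\chi\in\mathcal X_p$.

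We first show that $\mathcal X_p$ is finite. Put
$$
\Delta_0(M)=\G(M),\qquad\Delta_1(M)=\beta_{1,0}^{-1}\G(M)\beta_{1,0}.
$$
For $p\nmid M$ these are $\Lambda(M)\cap K$ and $\Lambda(M)\cap K'$. Let $\eta$ represent a class in $\mathcal X_p$. The class is fixed by some $\Lambda(M_0)$. The groups $\Delta_i(M_0)$ are finitely generated, so there are a multiple $M$ of $M_0$, prime to $p$, and an integer $n$ such that $\eta$ is defined on $\Delta_i(Mp^n)$ and is invariant there under conjugation by $\Delta_i(M_0)$, for $i=0,1$. Now
$$
\Delta_i(M)/\Delta_i(Mp^n)\cong\SL_2(\Z/p^n\Z).
$$
By (E) and the inflation--restriction sequence, the restriction of $\eta$ to $\Delta_i(Mp^n)$ extends uniquely to a character $\eta_i$ of $\Delta_i(M)$. Uniqueness gives $\eta_i^r=1$.

The quotient $\eta_0/\eta_1$ is a character of $\Delta_0(M)\cap\Delta_1(M)$ which is trivial on $\Delta_0(Mp^n)\cap\Delta_1(Mp^n)$. So it extends to a continuous character $\psi_\eta$ of the $p$-adic closure $K\cap K'$. By uniqueness and density, $\psi_\eta$ does not change when $M$ and $n$ are enlarged. Hence $\eta\mapsto\psi_\eta$ is a homomorphism from $\mathcal X_p$ to the finite group of continuous characters $K\cap K'\to\mu_r$. If $\psi_\eta=1$, then by (A) the $\eta_i$ combine to a character of $\Lambda(M)$ of finite order, and (B) shows that the class of $\eta$ is trivial. Thus $\mathcal X_p$ is finite.

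The subgroup $\mathcal X_p$ is stable under $\SL_2(\Q)$, because $\SL_2(\Q_p)$ is normal in $\SL_2(\A_f)$. As $\SL_2(\Q)$ has no proper subgroup of finite index, it fixes the class of $\chi$. The groups $\G(M)\cap\ker\chi$ therefore form a basis of neighbourhoods of the identity for a group topology on $\SL_2(\Q)$. The completion $\mathcal E$ is an extension
$$
1\longrightarrow C\longrightarrow\mathcal E\longrightarrow\SL_2(\A_f)\longrightarrow1,\qquad C=\bigcap_M\chi(\G(M))\subset\mu_r .
$$
It is central because the class of $\chi$ is invariant, and it splits over $\SL_2(\Q)$ by construction. By (D), $\mathcal E\cong C\times\SL_2(\A_f)$. The projection to $C$ is trivial on the perfect dense subgroup $\SL_2(\Q)$, so $C=1$. This means that $\chi(\G(M))=1$ for some $M$.
\end{proof}

\end{document}
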